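\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\eps}{\epsilon}

\title[A short proof of $C^2$-robust transitivity]{A short proof of $C^2$-robust transitivity for surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC Classification: 37E30; 37C20; 37B05}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Arroyo and Pujals: a compact connected orientable surface with non-empty boundary carries a $C^2$-robustly transitive diffeomorphism, provided it has positive genus or at least four boundary components. Their examples are blow-ups of pseudo-Anosov maps. We show that, in the flat metric of the pseudo-Anosov map, a $C^2$-small perturbation of the blow-up has almost constant derivative, uniformly up to the boundary. It is then topologically mixing, because long almost horizontal curves meet long almost vertical ones.
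\end{abstract}
\maketitle

\section{Introduction}

One calls a diffeomorphism of a compact manifold \emph{$C^k$-robustly transitive} when it and all its small $C^k$-perturbations have a dense orbit. On closed surfaces and for $k=1$, Ma\~n\'e \cite{Ma} showed that this happens only for Anosov maps.

A boundary changes the picture, at the price of more derivatives. MacKay \cite{Mac} constructed a mixing flow in a bounded domain of $\RR^3$ which is structurally stable among $C^3$ volume-preserving flows with no-slip boundary. Arroyo and Pujals \cite{AP} then showed that surfaces with boundary carry no $C^1$-robustly transitive diffeomorphisms, while most of them carry $C^2$-robustly transitive ones. The purpose of this paper is to give a simple proof of the latter statement, which is their main theorem.

Throughout, a \emph{surface with boundary} $S$ is smooth, compact, connected and orientable, and $\partial S\neq\emptyset$. We write $\diff^k(S,\partial S)$ for the space of all its $C^k$-diffeomorphisms, with the $C^k$-topology.

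\begin{teo}[Arroyo--Pujals]\label{main}
Let $S$ be a surface with boundary which has positive genus, or has genus zero and at least four boundary components. Then some $f\in\diff^\infty(S,\partial S)$ is $C^2$-robustly transitive, and hence $C^k$-robustly transitive for every $k\geq2$.
\end{teo}

\subsection{Pseudo-Anosov maps and their blow-ups}
Let $S_0$ be a closed connected orientable surface, let $B\subset S_0$ be a finite non-empty set of \emph{marked points}, and put $X=S_0\smallsetminus B$. A \emph{flat structure} is an atlas on $X$, with values in $\RR^2=\CC$, whose changes of coordinates are locally of the form $z\mapsto\pm z+c$, and which is conical at the marked points. The last condition means that a punctured neighborhood of each $b\in B$ has polar coordinates
\[
(r,\theta)\in(0,r_0)\times\RR/p\pi\ZZ,\qquad p=p(b)\in\{1,2,3,\dots\},
\]
such that $r\to0$ at $b$ and the local branches of $re^{i\theta}$ are flat charts. Shrinking these neighborhoods and rescaling the atlas, we may assume that they are disjoint and that $r_0=2$. A flat structure gives $X$ a Euclidean metric of finite area. In flat charts, tangent vectors and derivatives of maps are well defined up to sign.

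A \emph{pseudo-Anosov map} is a homeomorphism $f_0$ of $S_0$, with $f_0(B)=B$, which in the charts of some flat structure has the local form
\[
z\mapsto\pm Az+c,\qquad A=\begin{pmatrix}\lambda&0\\0&\pm\lambda^{-1}\end{pmatrix},\quad\lambda>1,
\]
for a fixed matrix $A$. This is Thurston's definition \cite{Th,FLP}, written in the coordinates given by the two transverse measures. The number $p(b)$ counts the prongs at $b$; one-pronged points and regular points are allowed in $B$.

\begin{defi}
Let $S$ be the surface with boundary obtained from $X$ by adding the circle $\{r=0\}$ to each polar chart. The blow-up of $f_0$ is the extension $f\in\diff^\infty(S,\partial S)$ of $f_0|_X$.
\end{defi}

The extension exists by Lemma \ref{extension} below. These are the blow-ups of \cite[Lemma~1]{AP}, where the coordinates are $(2\theta/p,r)$ and the angle is measured from a contracting direction.

Recall that $g:S\to S$ is \emph{topologically mixing} if, given non-empty open sets $U$ and $V$, one has $g^n(U)\cap V\neq\emptyset$ for all large $n$. By Baire's theorem, such a map has a dense orbit. In Section \ref{robust} we prove the following statement, also due to Arroyo and Pujals (see \cite[Theorems 3 and 5]{AP}).

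\begin{teo}\label{mixing}
Let $f$ be the blow-up of a pseudo-Anosov map. Every $g\in\diff^2(S,\partial S)$ which is sufficiently $C^2$-close to $f$ is topologically mixing.
\end{teo}

The maps to be blown up are written down explicitly in Section \ref{examples}.

\begin{prop}\label{existence}
Suppose that $h\geq1$ and $m\geq1$, or that $h=0$ and $m\geq4$. Then the closed orientable surface of genus $h$ has a pseudo-Anosov map with exactly $m$ marked points.
\end{prop}

The blow-up of such a map acts on a surface of genus $h$ with $m$ boundary components. These two numbers determine a surface with boundary up to diffeomorphism, so Theorem \ref{mixing} and Proposition \ref{existence} imply Theorem \ref{main}.

\subsection{About the proof of Theorem \ref{mixing}}
In a smooth metric on $S$, the angle between the invariant foliations of $f$ degenerates at the boundary. The proof in \cite{AP} handles this by following orbits past the saddles on $\partial S$. It uses a second blow-up, Hartman's $C^1$-linearization and slope estimates for a transition map, and it concludes with the shadowing and inclination lemmas.

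We work instead in the flat metric, where the foliations are orthogonal everywhere. This metric is $dr^2+r^2d\theta^2$ near $\partial S$, so angular derivatives must be divided by $r$. Since diffeomorphisms preserve the boundary, the quantity to be divided vanishes at $r=0$, and the division costs one derivative. Thus a $C^2$-small perturbation $g$ has derivative close to $\pm A$ on all of $X$ (Proposition \ref{derivative}), and orbits near the boundary need no separate treatment. Iterating $g$ forwards and backwards produces long almost horizontal and almost vertical curves. That such curves meet is a property of the flat surface, which does not involve $g$ (Proposition \ref{meeting}).

The only result from dynamics that we quote is Poincar\'e's recurrence theorem. In particular, the transitivity of $f_0$ is not assumed.

\subsection{Related work}
The use of blow-ups comes from \cite{AP}. That paper also trades a derivative for a blow-up, locally at the boundary saddles, and it also ends with the classical step of intersecting an unstable curve with a stable one. Cone-fields around the foliations of a pseudo-Anosov map were used by Gerber and Katok \cite{GK}. Lewowicz \cite{Le} proved a form of structural stability for pseudo-Anosov maps under perturbations that respect the singular points. Artigue \cite[Corollary 4.9 and Remark 4.10]{Ar} proved it for perturbations which are Lipschitz-small in the flat metric, and this is the closest precedent for our point of view. These two results rest on persistence of orbits and on expansiveness, and the latter fails on the sphere (see \cite{Po}). We do not use them.

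Proposition \ref{meeting} is a uniform version of the classical density of the leaves \cite{FLP}. Its proof adapts the usual argument, by recurrence and connectedness, that a conservative Anosov map is mixing. The examples of Section \ref{examples} are standard: a quotient of a toral automorphism, as in \cite{AP}, and a case of Thurston's construction by two multitwists \cite{Th}. They replace the theorem of Masur and Smillie \cite{MS} used in \cite{AP}.

\section{Pseudo-Anosov maps with a given number of marked points}\label{examples}

\begin{proof}[Proof of Proposition \ref{existence}]
For $h=0$, let $S_0$ be the quotient of $\RR^2/\ZZ^2$ by $z\mapsto-z$. It is a flat sphere with four cone points of angle $\pi$. The matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ induces a homeomorphism $\psi$ of $S_0$ which permutes them.

For $h\geq1$, let $d=2h-1$. Take unit squares indexed by $j\in\ZZ/d\ZZ$. Glue by translations the right side of square $j$ to the left side of square $j+1$, and the top of square $j$ to the bottom of square $-j$. Let $v_j$ be the lower left corner of square $j$. The upper right corner of square $j$ is the upper left corner of square $j+1$, so $v_{1-j}=v_{-1-j}$ for all $j$. As $d$ is odd, all corners are identified to one point, of cone angle $2\pi d$. The resulting flat surface $S_0$ has Euler characteristic $1-2d+d=2-2h$, so its genus is $h$.

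The squares form one horizontal cylinder $(\RR/d\ZZ)\times[0,1]$. The shear $(x,y)\mapsto(x+2dy,y)$ is the identity on the boundary of this cylinder, so it defines a homeomorphism of $S_0$, affine away from the cone point. The squares also form vertical cylinders $[0,1]\times(\RR/\ell\ZZ)$ with $\ell\in\{1,2\}$, and $(x,y)\mapsto(x,y+2dx)$ defines a homeomorphism for the same reason. The composition $\psi$ of the two shears has derivative
\[
\begin{pmatrix}1&2d\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2d&1\end{pmatrix}=\begin{pmatrix}1+4d^2&2d\\2d&1\end{pmatrix}.
\]

In both cases, for each integer $q\geq1$, the points with coordinates in $\frac1q\ZZ^2$ form a finite $\psi$-invariant set. Hence $\psi$ has infinitely many periodic points. Let $B$ consist of $m$ of them, including the cone points, and let $f_0$ be a positive power of $\psi$ fixing every point of $B$. Up to sign, the derivative of $f_0$ is a symmetric matrix of determinant $1$ and trace larger than $2$. Rotating all flat charts by the same angle turns it into $\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda>1$.
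\end{proof}

\section{$C^2$-robust properties of blow-ups}\label{robust}

From now on $f_0$ is an arbitrary pseudo-Anosov map. We first check that its blow-up is well defined.

\begin{lem}\label{extension}
The map $f_0|_X$ extends to a $C^\infty$-diffeomorphism $f$ of $S$.
\end{lem}

\begin{proof}
Choose $\delta\in(0,1)$ so that, for each $b\in B$, the map $f_0$ sends the region $\{0<r\leq\delta\}$ at $b$ into the region $\{0<r<1\}$ at $f_0(b)$. Lift the angles to $\RR$ and write $f_0=(R,\Theta)$ in polar coordinates. Then $Re^{i\Theta}=sA(re^{i\theta})+c$, where $s=\pm1$ and $c$ are locally constant, hence constant on $(0,\delta]\times\RR$. Letting $r\to0$ gives $c=0$, that is,
\begin{equation}\label{model}
Re^{i\Theta}=sA(re^{i\theta}).
\end{equation}
So $R=r\,|A(e^{i\theta})|$, and $\Theta$ is a smooth function of $\theta$ alone. Both extend smoothly to $r=0$. The same argument applies to $f_0^{-1}$.
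\end{proof}

\subsection{Cone-fields and crossings}
Let $a>0$. A non-zero vector $(v_1,v_2)$ is \emph{$a$-horizontal} if $|v_2|\leq a|v_1|$. An \emph{$a$-horizontal curve} is a $C^1$ path in $X$, defined on a compact interval and not necessarily injective, whose velocity is always $a$-horizontal in flat charts $(x,y)$. Its \emph{width} is $\int|dx|$. Exchanging the coordinates, we define \emph{$a$-vertical} curves and their \emph{height}.

\begin{prop}\label{meeting}
There are $a\in(0,1)$ and $L>0$ such that every $a$-horizontal curve of width at least $L$ meets every $a$-vertical curve of height at least $L$.
\end{prop}

We shall find the intersection in one of finitely many squares. Let $K$ be the complement in $X$ of the regions $\{r<1\}$; it is compact and connected. By compactness there is $\rho\in(0,\frac13]$ such that each point of $K$ is the center of a flat chart whose image contains
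\[
Q=[-2\rho,2\rho]^2.
\]
Let $D=(-\rho,\rho)^2$. Choose finitely many of these charts, with inverses $\phi_1,\dots,\phi_k$, so that the sets $D_i=\phi_i(D)$ cover $K$, and put $Q_i=\phi_i(Q)$. A path \emph{crosses $Q_i$ horizontally} if it has a subpath which lies in $Q_i$ and joins the two vertical sides. Vertical crossings are defined in the same way.

\begin{lem}\label{some}
Every $\frac13$-horizontal curve of width at least $4$ crosses some $Q_i$ horizontally. Every $\frac13$-vertical curve of height at least $4$ crosses some $Q_i$ vertically.
\end{lem}

\begin{proof}
The two cases are symmetric, so let $\gamma$ be horizontal. Consider a subpath of $\gamma$ inside a region $\{r<1\}$, and lift $\theta$ continuously along it. The flat coordinate $x=r\cos\theta$ has non-vanishing derivative, so it is monotone, and it takes values in $(-1,1)$. Hence this subpath has width less than $2$.

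It follows that $\gamma$ still meets $K$ after we remove a piece of width $1$ from each end. Take such a point of intersection; it lies in some $D_i$. Follow $\gamma$ from there in both directions. While it stays in $Q_i$, it is a graph over the $x$-axis with slope at most $\frac13$ in absolute value. Each vertical side is at horizontal distance less than $3\rho\leq1$, and over that distance $y$ changes by less than $\rho$. So $\gamma$ reaches both vertical sides before it can end or touch a horizontal side.
\end{proof}

\begin{lem}\label{all}
There is $M\geq1$ such that, if a path $\gamma$ in $X$ crosses some $Q_i$ horizontally, then $f^M(\gamma)$ crosses every $Q_j$ horizontally.
\end{lem}

\begin{proof}
Call $i$ and $j$ \emph{adjacent} if $D_i\cap D_j\neq\emptyset$; this includes $i=j$. Poincar\'e's recurrence theorem says that, under a map preserving a finite measure, a set of positive measure meets infinitely many of its forward images. Since $f$ preserves the flat area, we can apply it to $f\times\dots\times f$ and the product of all non-empty sets $D_i\cap D_j$. We obtain $N$ such that $\lambda^N\geq4$ and
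\[
f^N(D_i)\cap D_j\neq\emptyset\quad\text{for all adjacent }i,j.
\]

Fix adjacent $i,j$ and a point $z\in D$ with $f^N(\phi_i(z))\in D_j$. Near $z$ we have
\begin{equation}\label{charts}
f^N\circ\phi_i=\phi_j\circ T,\qquad\text{where }T(w)=\pm A^Nw+c\text{ and }T(z)\in D.
\end{equation}
Both sides are affine in flat charts, so by connectedness (\ref{charts}) holds on the whole rectangle $Q\cap T^{-1}(Q)$. The rectangle $T(Q)$ has height $4\rho\lambda^{-N}\leq\rho$, so it lies in the strip $|y|<2\rho$. It also extends more than $\lambda^N\rho\geq4\rho$ to the left and to the right of $T(z)$, hence beyond both vertical sides of $Q$. Therefore, if a path in $Q$ joins the vertical sides of $Q$, its image under $T$ has a subpath with the same property. By (\ref{charts}), the map $f^N$ sends paths crossing $Q_i$ horizontally to paths crossing $Q_j$ horizontally.

The open sets $D_1,\dots,D_k$ cover the connected set $K$, and each of them meets it. So any two indices are joined by a chain of adjacent ones. Repeating an index if necessary, we can give the chain exactly $k$ steps. Take $M=kN$.
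\end{proof}

\begin{proof}[Proof of Proposition \ref{meeting}]
Put $a=\frac13\lambda^{-2M}$ and $L=4\lambda^M$. Let $\gamma$ be $a$-horizontal of width at least $L$. Then $f^{-M}(\gamma)$ is $\frac13$-horizontal of width at least $4$. By Lemmas \ref{some} and \ref{all}, the curve $\gamma$ crosses every $Q_j$ horizontally. By Lemma \ref{some}, an $a$-vertical curve of height at least $L$ crosses some $Q_j$ vertically. In that square the two crossings are graphs $y=u(x)$ and $x=v(y)$ of continuous maps of $[-2\rho,2\rho]$ into itself. A fixed point of $v\circ u$ gives a point on both.
\end{proof}

\subsection{The derivative near the boundary}
Every diffeomorphism of $S$ preserves $\partial S$ and the interior $X$. The next estimate is the only place where the $C^2$-topology is needed.

\begin{prop}\label{derivative}
For every $\eps>0$ there is a neighborhood $\mathcal N$ of $f$ in $\diff^2(S,\partial S)$ with the following property. For $g\in\mathcal N$, at every point of $X$ and in flat charts, $Dg$ is within $\eps$ of $\pm A$ and $D(g^{-1})$ is within $\eps$ of $\pm A^{-1}$, in operator norm.
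\end{prop}

\begin{proof}
Matrix inversion is continuous at $\pm A$, so it suffices to treat $Dg$. Let $\delta$ be as in the proof of Lemma \ref{extension}. The complement of the collars $\{r<\delta\}$ is a compact subset of $X$, and there the estimate follows from $C^1$-closeness to $f$.

Consider now a collar $\{0\leq r\leq\delta\}$. If $g$ is close to $f$, both maps send it into the same polar chart. Write $f=(R,\Theta)$ and $g=(R_g,\Theta_g)$, with the real lift $\Theta_g$ chosen close to $\Theta$, and put
\[
H(r,\theta)=R_ge^{i\Theta_g}-Re^{i\Theta},\qquad(r,\theta)\in[0,\delta]\times[0,p\pi].
\]
The norm $\|H\|_{C^2}$, taken in the variables $(r,\theta)$, tends to $0$ as $g\to f$ in $\diff^2(S,\partial S)$. Both maps preserve the boundary, so $H(0,\theta)=0$, and hence $\partial_\theta H(0,\theta)=0$.

By (\ref{model}), the expression of $g$ in flat charts is $re^{i\theta}\mapsto sA(re^{i\theta})+H(r,\theta)$. The vectors $\partial_r$ and $\frac1r\partial_\theta$ are orthonormal in the flat metric, and $Dg-sA$ sends them to
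\[
\partial_rH(r,\theta)\qquad\text{and}\qquad\frac1r\,\partial_\theta H(r,\theta)=\int_0^1(\partial_r\partial_\theta H)(tr,\theta)\,dt.
\]
Thus $\|Dg-sA\|\leq2\|H\|_{C^2}$ for all $0<r\leq\delta$.
\end{proof}

\subsection{Transitivity}
It remains to put the two propositions together.

\begin{proof}[Proof of Theorem \ref{mixing}]
Let $a$ and $L$ be given by Proposition \ref{meeting}. Choose $\eps>0$ so small that
\[
\mu:=\lambda-2\eps>1\qquad\text{and}\qquad a\lambda^{-1}+2\eps\leq a,
\]
and let $g$ belong to the neighborhood $\mathcal N$ of Proposition \ref{derivative}. If $v$ is an $a$-horizontal vector at a point of $X$, then $|v|\leq2|v_1|$, so $w=Dg(v)$ satisfies
\[
|w_1|\geq\mu|v_1|\qquad\text{and}\qquad|w_2|\leq(a\lambda^{-1}+2\eps)|v_1|\leq a|w_1|.
\]
Hence $g$ sends $a$-horizontal curves to $a$-horizontal curves, and multiplies their width by at least $\mu$. In the same way, $g^{-1}$ sends $a$-vertical curves to $a$-vertical curves, and multiplies their height by at least $\mu$.

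Let $U,V\subset S$ be non-empty open sets. Take a horizontal segment $\gamma\subset U\cap X$ and a vertical segment $\sigma\subset V\cap X$. There is $n_0$ such that, for all $n\geq n_0$, the width of $g^n(\gamma)$ and the height of $g^{-n}(\sigma)$ are at least $L$. By Proposition \ref{meeting}, the curve $g^n(\gamma)$ meets $g^{-n_0}(\sigma)$ for every $n\geq n_0$. Therefore $g^n(U)\cap V\neq\emptyset$ for every $n\geq2n_0$.
\end{proof}

Together with Proposition \ref{existence}, this completes the proof of Theorem \ref{main}.

\end{document}
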